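\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Gluing orbits in the mean and uniform hyperbolicity]
{Gluing orbits in the mean and uniform hyperbolicity for flows and diffeomorphisms}
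\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bomfim and Varandas showed that a flow which has the gluing orbit property $C^1$-robustly is a transitive Anosov flow, and that so is a $C^1$-generic flow with this property. We reach both conclusions assuming only that two orbit segments of length $T$ can be traced with a gap $o(T)$ and a total error $o(T)$. The same holds for diffeomorphisms. In particular, in every dimension, the approximate product, almost specification, weak specification and average shadowing properties each characterize transitive Anosov diffeomorphisms, both robustly and generically. The proof rests on two obstructions to tracing in the mean: a parameter exclusion argument in the presence of domination, and an entropy count in its absence.
\end{abstract}

\maketitle

\section{Introduction}

Bowen's specification property has been relaxed in many ways in order to reach systems that are not uniformly hyperbolic; see the survey \cite{KLO}. In the gluing orbit property \cite{ST,BV} the transition time between two orbit segments is bounded but cannot be prescribed. In weak specification \cite{Mar} and tempered gluing \cite{Sun} it may grow sublinearly with the length of the segments. In almost specification, average shadowing \cite{Bl} and the approximate product property of Pfister and Sullivan \cite{PS}, the tracing orbit may go astray during a small proportion of the time. Even the last property has strong consequences for large deviations and for the space of invariant measures \cite{PS,Sun}. One would therefore like to know how many non-hyperbolic smooth systems these notions cover.

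For bounded transition times and exact tracing the answer is known. Robust specification implies uniform hyperbolicity, by Sakai, Sumi and Yamamoto \cite{SSY} for diffeomorphisms and by Arbieto, Senos and Sodero \cite{AST} for flows. Sun and Tian \cite{ST} obtained robust and generic statements for diffeomorphisms with the gluing orbit or barycenter properties. Bomfim and Varandas \cite[Theorems A and B]{BV} proved that the gluing orbit property, if it holds $C^1$-robustly or for a $C^1$-generic vector field, forces the flow to be transitive and Anosov. Related obstructions for partially hyperbolic systems appear in \cite{SVY1,SVY2,BTV}. The basic mechanism is that bounded transition times yield, by compactness, an intersection between the unstable manifold of any periodic orbit and the stable manifold of any other. The Kupka--Smale theorem then shows that all indices agree.

This mechanism is lost when the transition times are unbounded or mistakes are allowed, and in that setting we know only of partial results. Sakai \cite{Sa} proved that robust average shadowing implies the Anosov property on surfaces. In higher dimension, robust average or asymptotic average shadowing was shown to give a dominated splitting \cite{LW,Le}. Ribeiro \cite{Ri} derived generic hyperbolicity from an averaged shadowing property for flows, taking the intersection of invariant manifolds as an additional hypothesis.

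Here we prove the theorems of Bomfim and Varandas, and their analogues for diffeomorphisms, under a hypothesis that we call the \emph{mean gluing property}. It involves only two orbits, allows both sublinear gaps and mistakes, and asks for no uniformity in the two orbits. It follows from the approximate product property and, for diffeomorphisms, from average shadowing.

Two arguments replace the intersection of invariant manifolds. If two periodic orbits have different indices and both indices come from dominated splittings, then an orbit that travels from one to the other cannot return exponentially close to itself. Independent random perturbations at an exponentially small scale then destroy all such orbits at once. If the index of a periodic orbit does not come from a dominated splitting, a perturbation creates a very thin horseshoe. We show that there are too few orbits with a suitable prescribed past to trace all the orbits of this horseshoe.

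Section~\ref{sec:statements} contains the definitions and the statements. Examples are given in Section~\ref{sec:examples}. In Section~\ref{sec:comments} we indicate the origin of the techniques and list some questions. Section~\ref{sec:tools} studies orbits that stay near a periodic orbit most of the time. The two obstructions are established in Section~\ref{sec:obstructions}, and hyperbolicity is deduced from them in Section~\ref{sec:hyp}. Two lemmas of a classical nature are proved in the Appendix.

\section{Preliminaries and statement of the main results}\label{sec:statements}

\subsection{Preliminaries}

Throughout, $M$ is a closed connected Riemannian manifold of diameter at most $1$ and dimension $m$, where $m\ge3$ for flows and $m\ge2$ for diffeomorphisms. We write $\fX^k(M)$ for the space of $C^k$ vector fields and $(X_t)_t$ for the flow of $X$. Neighborhoods $\cU$ of $X$ are always taken so small that, for some $L\ge1$, every $Y\in\cU$ satisfies $|Y|\le L$ and $\|DY_t\|\le e^{L|t|}$. If $X$ is nonsingular we also require $|Y|\ge1/L$.

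\subsubsection{Gluing properties}

A flow has the \emph{gluing orbit property} \cite{BV} if, for each $\vep>0$, any finite list of orbit segments is $\vep$-traced by a single orbit, with transition times bounded in terms of $\vep$ alone. It has the weaker \emph{approximate product property} if for each $\vep>0$ there is $T_0$ with the following property. For every $T\ge T_0$ and every sequence $(x_i)_{i\ge1}$ there are $z\in M$ and times $t_i$, with $t_1=0$ and $T\le t_{i+1}-t_i\le(1+\vep)T$, such that
$$
\operatorname{Leb}\{t\in[0,T]: d(X_{t_i+t}z,X_tx_i)>\vep\}\le\vep T\quad\text{for all }i .
$$

\begin{definition}
For $x,y\in M$ and $T>0$ put
$$
D_T(x,y)=\inf_{z\in M,\ s\ge0}\ \frac1T\Big(s+\int_0^Td(X_{-t}z,X_{-t}x)\,dt+\int_0^Td(X_{s+t}z,X_ty)\,dt\Big).
$$
We say that $X$ has the \emph{mean gluing property} if $\lim_{T\to\infty}D_T(x,y)=0$ for all $x,y\in M$.
\end{definition}

This property is preserved by time reversal. For diffeomorphisms we use the same definitions, with integer times and sums over $0\le t<T$. Taking $x_1=X_{-T}x$ and $x_2=y$ in the approximate product property gives $D_T(x,y)\le5\vep$ for $T\ge T_0$. Hence
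\begin{equation}\label{eq:implications}
\text{gluing orbit}\ \Longrightarrow\ \text{approximate product}\ \Longrightarrow\ \text{mean gluing}.
\end{equation}

\subsubsection{Dominated splittings}

At a regular point $x$ let $N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t:N_x\to N_{X_tx}$ is $DX_t$ followed by the orthogonal projection. A superscript, as in $\psi^Y_t$, indicates the vector field when necessary. The \emph{index} $\ind(p)$ of a hyperbolic periodic orbit $p$ is the dimension of $N^s$ in its hyperbolic splitting $N=N^s\oplus N^u$. Its \emph{homoclinic class} $H(p)$ is the closure of the set of transverse intersections of $W^s(p)$ and $W^u(p)$.

An invariant splitting $N=E\oplus F$ into nonzero bundles is \emph{dominated}, of \emph{index} $\dim E$, if there are $C,\lambda>0$ such that
\begin{equation}\label{eq:dom}
|\psi_te|\le Ce^{-\lambda t}|\psi_tf|\qquad\text{for all }t\ge0\text{ and all unit vectors }e\in E_x,\ f\in F_x .
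\end{equation}
For nonsingular $X$ we use the following standard facts \cite[Appendix B]{BDV}. Dominated splittings with fixed index and constants pass to Hausdorff limits of invariant sets. A dominated splitting over $M$ has a continuation $E^Y_x\oplus F^Y_x$ for $Y$ near $X$, which is continuous in $(Y,x)$. All dominated splittings over $M$ arise by grouping consecutive bundles of the \emph{finest} one, $N=E_1\oplus\dots\oplus E_l$; we put $l=1$ if there is none.

A \emph{cocycle of period $n$ bounded by $K$} is a family of isomorphisms $A_i:N_i\to N_{i+1}$, $i\in\mathbb Z/n\mathbb Z$, of Euclidean spaces, with $\|A_i^{\pm1}\|\le K$. We write $A^j$ for a composition of $j$ consecutive maps and call $A^n$ a \emph{return map}. An \emph{$\vep$-perturbation} changes each $A_i$ by at most $\vep$ in norm. An invariant splitting $E\oplus F$ is \emph{$\ell$-dominated} if $|A^\ell e|\le\frac12|A^\ell f|$ for all unit vectors $e\in E$, $f\in F$ in the same fibre. A periodic orbit of period $\pi\ge1$ defines a cocycle, given by $\psi_{\pi/\lfloor\pi\rfloor}$ and bounded by $e^{2L}$. For these cocycles $\ell$-domination implies \eqref{eq:dom}, with constants depending only on $\ell$ and $L$.

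\subsubsection{Results from $C^1$ dynamics}

A \emph{critical element} is a singularity or a periodic orbit. We rely on the following known results.

\begin{itemize}
\item[(P1)] For $X$ in a residual subset of $\fX^1(M)$, the critical elements are hyperbolic and their union is dense in the non-wandering set $\Omega(X)$ (Kupka--Smale, Pugh \cite{Pu}). Moreover, for each critical element $p$, the set $\overline{W^u(p)}$ is Lyapunov stable for $X$ and $\overline{W^s(p)}$ is Lyapunov stable for $-X$, and $H(p)=\overline{W^u(p)}\cap\overline{W^s(p)}$ if $p$ is periodic \cite[Section 3]{CMP}.

\item[(P2)] For every neighborhood $\cU$ of $X$ there is $\vep>0$ such that any $\vep$-perturbation of the cocycle of a periodic orbit $\gamma$ of $X$ is the cocycle of $\gamma$ for some $Y\in\cU$ equal to $X$ on $\gamma$ (Franks' lemma for flows, \cite[Appendix]{BGV}).

\item[(P3)] Given the dimension, $K$ and $\vep$, there is $\ell$ such that every cocycle of period at least $\ell$, bounded by $K$ and without $\ell$-dominated splitting, has an $\vep$-perturbation whose return map has all its eigenvalues of the same modulus (\cite{BGV}; see also \cite{BB}).

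\item[(P4)] A vector field with a non-hyperbolic periodic orbit is a $C^1$-limit of vector fields having two hyperbolic periodic orbits of different indices (see \cite[Section 4]{AST} and \cite{SSY}).

\item[(P5)] If $X$ is nonsingular and all periodic orbits of all vector fields $C^1$-close to $X$ are hyperbolic, then $X$ satisfies Axiom A and has no cycles \cite{GW}. In particular $\Omega(X)$ is the chain recurrent set.
\end{itemize}

\subsection{Statement of the main results}

\subsubsection{Mean gluing and uniform hyperbolicity}

The equivalence of (1) and (2) below is due to Bomfim and Varandas. The new implications are those from (3) and (4).

\begin{maintheorem}\label{thm:robust}
For $X\in\fX^1(M)$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ generates a transitive Anosov flow;
\item all vector fields $C^1$-close to $X$ have the gluing orbit property;
\item all vector fields $C^1$-close to $X$ have the mean gluing property;
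\item the mean gluing property holds on a residual subset of a $C^1$-neighborhood of $X$.
\end{enumerate}
\end{maintheorem}

We deduce this from the generic statement, which by \eqref{eq:implications} contains \cite[Theorem B]{BV}.

\begin{maintheorem}\label{thm:generic}
For $X$ in a residual subset $\cR$ of $\fX^1(M)$, the mean gluing property implies that the flow of $X$ is transitive and Anosov.
\end{maintheorem}

\subsubsection{Obstructions to mean gluing}

The next two theorems carry most of the proof. The first is valid in every finite regularity.

\begin{maintheorem}\label{thm:dominated}
Let $1\le k<\infty$. Consider the open set of nonsingular $X\in\fX^k(M)$ that have hyperbolic periodic orbits $p,q$ with $\ind(p)<\ind(q)$, and dominated splittings over $M$ of indices $\ind(p)$ and $\ind(q)$. The vector fields with the mean gluing property form a $C^k$-meagre subset of this set.
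\end{maintheorem}

Without domination, the property fails on open sets.

\begin{maintheorem}\label{thm:nondominated}
Let $X\in\fX^1(M)$ be nonsingular and let $p,q$ be hyperbolic periodic orbits of saddle type. Suppose that there is a dominated splitting of index $\ind(q)$ over $M$, and none of index $\ind(p)$ over $H(p)$. Then every $C^1$-neighborhood of $X$ contains a nonempty open set in which no vector field has the mean gluing property.
\end{maintheorem}

\subsubsection{Diffeomorphisms}

\begin{maintheorem}\label{thm:diffeo}
Theorems \ref{thm:robust}--\ref{thm:nondominated} hold for diffeomorphisms of $M$, with dominated splittings of $TM$ in place of those of $N$.
\end{maintheorem}

The properties in the next statement are defined in \cite{KLO,Sun}.

\begin{maincorollary}\label{cor:list}
Consider any one of the following properties: weak specification, tempered gluing, almost specification, approximate product, average shadowing, asymptotic average shadowing. The $C^1$-interior of the set of diffeomorphisms with this property is the set of transitive Anosov diffeomorphisms. A $C^1$-generic diffeomorphism has the property if and only if it is transitive and Anosov.
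\end{maincorollary}

\section{Some examples}\label{sec:examples}

\begin{example}
Extend a translation flow of $\mathbb R^m$ to the sphere by stereographic projection. Every orbit converges to the point at infinity in both time directions. Taking this point as $z$ shows that $D_T(x,y)\to0$. So mean gluing, unlike the gluing orbit property, does not even imply transitivity.
\end{example}

\begin{example}
Minimal linear flows on tori have the gluing orbit property, and ergodic non-hyperbolic toral automorphisms have weak specification \cite{Mar}. Some assumption of robustness or genericity is therefore needed in Theorems \ref{thm:robust}, \ref{thm:generic} and \ref{thm:diffeo}.
\end{example}

\begin{example}
Consider any $C^1$-open set of transitive non-Anosov diffeomorphisms, such as those of Shub, Ma\~n\'e, Bonatti--D\'iaz and Bonatti--Viana \cite[Chapter 7]{BDV}. Its generic element has none of the properties in Corollary~\ref{cor:list}. Among partially hyperbolic diffeomorphisms with a splitting $E^s\oplus E^c\oplus E^u$, $\dim E^c=1$, and hyperbolic periodic points of both indices, the same is true $C^k$-generically for every finite $k$.
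\end{example}

\section{Some comments and open questions}\label{sec:comments}

Several ingredients of the proofs have well-known ancestors. The passage from lack of domination to small angles (Lemma~\ref{le:angle}) is Ma\~n\'e's argument \cite{Man}. Small horseshoes as a source of entropy go back to Newhouse; see \cite{DN,BCF}. That domination limits the entropy at small scales is the theme of \cite{LVY}. Counting approximate orbits and excluding parameters for each of them, as we do for Theorem~\ref{thm:dominated}, is in the spirit of Kaloshin and Hunt \cite{KH}. The exclusion of singularities follows Vivier \cite{Vi} and uses limit directions as in \cite{LGW}. Lemma~\ref{le:katok} comes from Katok's proof of his entropy formula \cite{Ka}.

In Theorem~\ref{thm:dominated} the proportion of mistakes that we can exclude tends to zero as $k\to\infty$.

\smallskip
\noindent{\bf Question 1:} Is Theorem~\ref{thm:dominated} true for $k=\infty$? Can ``meagre'' be replaced by ``nowhere dense''?
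\smallskip

Our perturbations do not preserve volume, and in Section~\ref{sec:hyp} we use that the homoclinic class is the whole manifold.

\smallskip
\noindent{\bf Question 2:} Does Theorem~\ref{thm:generic} hold for divergence-free vector fields? For a $C^1$-generic diffeomorphism, is every homoclinic class with the mean gluing property hyperbolic?

\section{Orbits that stay near a periodic orbit in the mean}\label{sec:tools}

For a compact set $K\subset M$ define
$$
G^\pm_T(Y,K,\delta)=\Big\{z\in M:\int_0^Td(Y_{\pm t}z,K)\,dt\le\delta T\Big\}.
$$
Given $\ell,b>0$ put $b'=\frac b2\min\{\ell,\frac b{2L}\}$. Since $|Y|\le L$, every $z\in G^+_T(Y,K,\delta)$ satisfies
\begin{equation}\label{eq:markov}
\#\{i\ge0:\ (i+1)\ell\le T,\ d(Y_{i\ell}z,K)>b\}\le\delta T/b' .
\end{equation}
We state the two lemmas of this section for $G^+_T$. Reversing time gives their versions for $G^-_T$. In both, ``large $T$'' is uniform in the vector field $Y$ and in the points involved.

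\subsection{Counting itineraries}

\begin{lemma}\label{le:count}
Let $\gamma$ be a periodic orbit of $X$ and let $\rho,\eta>0$. There is $\delta>0$ such that, for all large $T$, some set $\Xi$ of at most $e^{\eta T}$ maps $[0,T]\to M$ has the following property. If $\|Y-X\|_{C^0}\le\delta$ and $z\in G_T^+(Y,\gamma,\delta)$, then there is $\xi\in\Xi$ with $d(Y_tz,\xi(t))\le\rho/2$ for all $t\in[0,T]$.
\end{lemma}

We call such a $\xi$ an \emph{itinerary} of $z$. Note that $\Xi$ does not depend on $Y$.

\begin{proof}
The flow on $\gamma$ is equicontinuous. So there are finitely many points of $\gamma$, say $J$, such that each $X$-orbit in $\gamma$ stays forever within $\rho/4$ of the orbit of one of them. Fix $\ell$ with $\log(2J)\le\eta\ell/2$. Choose $J'$ points of $M$ such that each $X$-orbit stays within $\rho/4$ of the orbit of one of them during $[0,\ell]$. Put $b=e^{-L\ell}\rho/8$. If $\delta$ is small, Gronwall's inequality gives $d(Y_tx,X_tx)\le\rho/8$ for all $x$ and all $t\in[0,\ell]$.

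Cut $[0,T]$ at the multiples of $\ell$ into $n=\lceil T/\ell\rceil$ blocks. Call the block starting at $i\ell$ \emph{bad} if it is the last one or if $d(Y_{i\ell}z,\gamma)>b$. On a bad block the orbit of $z$ is within $\rho/2$ of one of $J'$ fixed curves. On any other block it is within $\rho/2$ of one of $J$ fixed curves. By \eqref{eq:markov}, at most $(2J)^n(J')^{1+\delta T/b'}$ concatenations occur. This is at most $e^{\eta T}$ if $\delta$ is small and $T$ is large.
\end{proof}

\subsection{Orbits with the same itinerary}

Let $X$ be nonsingular. For $Y$ near $X$ and $w$ near $z$, the implicit function theorem gives a unique small $\tau$ with $\exp_z^{-1}(Y_\tau w)\in N^Y_z$. We call this vector the \emph{displacement} $v_Y(z,w)$. Uniformly in $z$ and $Y$ we have:
\begin{itemize}
\item[(D1)] $|\tau|+|v_Y(z,w)|=O(d(z,w))$, and $v_Y(z,w)$ does not change when $w$ moves along a short arc of its $Y$-orbit.
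\item[(D2)] The derivative of $w\mapsto v_Y(z,w)$ is continuous in $(Y,z,w)$. At $w=z$ it is the orthogonal projection onto $N_z^Y$.
\end{itemize}
Thus the derivative of $v\mapsto v_Y(Y_\ell z,Y_\ell\exp_zv)$ is continuous in $(Y,z,v)$ and equals $\psi_\ell^Y$ at $v=0$. Compactness of $M$ and the mean value inequality give:
\begin{itemize}
\item[(D3)] Given $\ell,\vep>0$, if $Y$ is close enough to $X$ and $d(z,w)$ is small enough, then
$$|v_Y(Y_\ell z,Y_\ell w)-\psi^Y_\ell v_Y(z,w)|\le\vep|v_Y(z,w)|.$$
\end{itemize}

\begin{lemma}\label{le:cone}
Let $X$ be nonsingular, with a dominated splitting $E\oplus F$ over $M$. Let $p$ be a hyperbolic periodic orbit with $\ind(p)\le\dim E$, and let $a>0$. There are a neighborhood $\cU$ of $X$ and $\rho,\delta,c>0$ such that the following holds for large $T$. If $Y\in\cU$, $z\in G^+_T(Y,p,\delta)$ and $d(Y_tz,Y_tw)\le\rho$ for all $t\in[0,T]$, then $v=v_Y(z,w)$ satisfies
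$$
\dist(v,E^Y_z)\le a|v|+e^{-cT}.
$$
\end{lemma}

In the reversed version the periodic orbit has index at least $\dim E$, and the conclusion bounds $\dist(v,F^Y_z)$.

\begin{proof}
By domination, $F\subset N^u$ along $p$. Let $\mu_Y(x)=\|(\psi^Y_\ell|F^Y_x)^{-1}\|^{-1}$, which is at least $e^{-L\ell}$. We can choose $\ell$, then $b>0$ and $\cU$, so that for all $Y\in\cU$
$$
\|\psi_\ell^Y|E^Y_x\|\le\tfrac14\mu_Y(x)\ \text{ for all }x,\qquad \mu_Y(x)\ge4\ \text{ if }d(x,p)\le b.
$$
Write $v=v^E+v^F$ and consider the cone $|v^E|\le Q|v^F|$, where $Q=1+1/a$. Put $n=\lfloor T/\ell\rfloor$, $v_i=v_Y(Y_{i\ell}z,Y_{i\ell}w)$ and $\mu_i=\mu_Y(Y_{i\ell}z)$. By (D3), for small $\cU$ and $\rho$, both components of $v_{i+1}-\psi^Y_\ell v_i$ have norm at most $\frac14e^{-L\ell}|v_i^F|$ whenever $i<n$ and $v_i$ is in the cone. In that case
$$
|v_{i+1}^F|\ge\tfrac12\mu_i|v_i^F|,\qquad |v_{i+1}^E|\le\tfrac14\mu_i(Q+1)|v_i^F|\le Q|v_{i+1}^F| ,
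$$
so $v_{i+1}$ is in the cone too.

We may assume that $\dist(v,E_z^Y)>a|v|$. Then $|v^F|>a|v|$, so $v_0=v$ is in the cone. By induction and \eqref{eq:markov},
$$
|v_n^F|\ge2^n\big(e^{-L\ell}/4\big)^{\delta T/b'}|v^F| .
$$
The left side is bounded. Hence $|v^F|\le e^{-cT}$ with $c=(\log2)/(2\ell)$, if $\delta$ is small and $T$ is large. Since $\dist(v,E^Y_z)\le|v^F|$, the lemma follows.
\end{proof}

\section{Obstructions to mean gluing}\label{sec:obstructions}

Suppose that $Y$ has the mean gluing property, that $q$ is a periodic orbit of $Y$, and that $x\in q$. If $D_T(x,y)<\vep$, take $z,s$ witnessing this and put $z(y)=Y_sz$. Since $M$ has diameter at most $1$,
\begin{equation}\label{eq:use}
z(y)\in G_T^-(Y,q,\vep)\qquad\text{and}\qquad\int_0^Td(Y_tz(y),Y_ty)\,dt\le\vep T .
\end{equation}
This is the form in which we use the hypothesis.

\subsection{Proof of Theorem~\ref{thm:dominated}}

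Let $X,p,q$ be as in the statement. As $\fX^k(M)$ is separable, it suffices to prove meagreness in a neighborhood of $X$. Put
$$
G_T(Y,\delta)=G_T^-(Y,q,\delta)\cap G^+_T(Y,p,\delta).
$$
Points of this set have a past and a future that look different, and this prevents close returns.

\begin{lemma}\label{le:return}
For every $\kappa>0$ there is $\delta>0$ such that the following holds for large $T$, with $r=e^{-\kappa T}$. If $Y$ is near $X$ and $z\in G_T(Y,\delta)$, then
$$
d(z,Y_tz)>4r\qquad\text{whenever }\sqrt r/2\le|t|\le T/2 .
$$
\end{lemma}

\begin{proof}
There is a uniform $t_0>0$ with $d(z,Y_tz)\ge|t|/(2L)$ for $|t|\le t_0$. This settles the case $|t|\le t_0$. By symmetry it remains to exclude $d(z,Y_tz)\le4r$ for $t_0\le t\le T/2$.

Let $\beta=\min\{\kappa/(4L),1/4\}$, $S=\beta T$ and $\Delta=\dist(p,q)>0$. Let $t'$ be the least positive multiple of $t$ with $t'\ge S$. Either $t'=t$ or $t'<2S$, so $t'\le T/2$. The triangle inequality along the multiples of $t$ gives $d(z,Y_{t'}z)\le4r(1+2S/t_0)e^{2LS}$. Hence, for $u\in[0,S]$ and large $T$,
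$$
d(Y_{-u}z,Y_{t'-u}z)\le4(1+2S/t_0)e^{3LS-\kappa T}\le\Delta/2 .
$$
Therefore $d(Y_{-u}z,q)+d(Y_{t'-u}z,p)\ge\Delta/2$. Integrating over $u\in[0,S]$ gives $2\delta T\ge\Delta\beta T/2$, which is false if $\delta<\Delta\beta/4$.
\end{proof}

\subsubsection*{Choice of constants}
The two splittings combine into $N=E\oplus E^c\oplus F$, with $\dim E=\ind(p)$ and $\dim(E\oplus E^c)=\ind(q)$. Choose $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:alpha}
|e+e'+f|\ge\alpha(|e|+|e'|+|f|)\qquad(e\in E,\ e'\in E^c,\ f\in F)
\end{equation}
at every point and for all vector fields near $X$. Apply Lemma~\ref{le:cone} with $a=\alpha/8$ to $p$ and $E\oplus(E^c\oplus F)$, and its reversed version to $q$ and $(E\oplus E^c)\oplus F$. Let $\cU,\rho,\delta_0,c$ serve for both. Fix $\kappa,\eta>0$ with
\begin{equation}\label{eq:kappa}
(m+k+2)\kappa+2\eta<c/4 .
\end{equation}
Choose $\delta\le\delta_0/4$ small enough for Lemma~\ref{le:return}, and for Lemma~\ref{le:count} applied to $p$ and, in reversed time, to $q$. We obtain sets $\Xi^+,\Xi^-$ of forward and backward itineraries. Shrink $\cU$ to a $C^k$-open set on which Lemma~\ref{le:return} applies, $\|Y-X\|_{C^0}<\delta$, and the continuations of $p,q$ lie within $\delta/2$ of $p,q$.

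By \eqref{eq:use}, each $Y\in\cU$ with the mean gluing property belongs to one of the sets
$$
\cC_n=\{Y\in\cU: G_T(Y,\delta)\ne\emptyset\text{ for all }T\ge n\},\qquad n\in\mathbb N.
$$
These are closed in $\cU$, because $M$ is compact. We show that they have empty interior.

\subsubsection*{A family of perturbations}
Fix $Y^0\in\cU$. Let $T$ be large and $r=e^{-\kappa T}$. Take a maximal $r/2$-separated set $\{b_1,\dots,b_J\}\subset M$. Then $J=O(r^{-m})$, the closed balls $\overline B(b_j,r/2)$ cover $M$, and the balls $B(b_j,2r)$ overlap with bounded multiplicity. Fix a smooth function $\varphi:\mathbb R^m\to[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $e_j$ be a unit vector in the bundle $E^c$ of $Y^0$ at $b_j$. Define $Z_j(x)=\varphi(x/r)e_j$ in normal coordinates at $b_j$, and put
$$
Y^\omega=Y^0+r^{k+1}\sum_{j=1}^J\omega_jZ_j,\qquad\omega\in[0,1]^J .
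$$
Then $\|Y^\omega-Y^0\|_{C^k}=O(r)$ uniformly in $\omega$.

For $1\le j\le J$ and $\xi^\pm\in\Xi^\pm$, let $A(j,\xi^-,\xi^+)$ be the set of $\omega$ for which some point of $G_T(Y^\omega,\delta)\cap\overline B(b_j,r/2)$ has itineraries $\xi^-,\xi^+$ under $Y^\omega$. This set is compact.

\medskip
\noindent{\bf Claim:} \emph{For large $T$, if $\omega,\omega'\in A(j,\xi^-,\xi^+)$ differ only in the $j$-th coordinate, then}
$$|\omega_j-\omega_j'|\le8L\alpha^{-1}r^{-k-2}e^{-cT/4}.$$

Assume the Claim. By Fubini's theorem, the set of $\omega$ with $G_T(Y^\omega,\delta)\neq\emptyset$ has Lebesgue measure $O(r^{-m-k-2}e^{2\eta T-cT/4})$. This tends to zero by \eqref{eq:kappa}. So for each large $T$ there is $\omega$ with $G_T(Y^\omega,\delta)=\emptyset$. Hence $Y^0$ is not interior to any $\cC_n$, and the theorem follows.

\subsubsection*{Proof of the Claim}
Write $Y=Y^\omega$ and $Y'=Y^{\omega'}=Y+sZ_j$, where $s=r^{k+1}(\omega'_j-\omega_j)$. Let $z$ and $w$ be points witnessing that $\omega$ and $\omega'$ belong to $A(j,\xi^-,\xi^+)$. Put
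$$
t_1=\sqrt r,\qquad z_\pm=Y_{\pm t_1}z,\qquad w_\pm=Y'_{\pm t_1}w,\qquad v_\pm=v_Y(z_\pm,w_\pm).
$$
Gronwall's inequality gives $d(z_\pm,w_\pm)=O(r)$. By Lemma~\ref{le:return}, the point $Y'_tw$ lies outside the support of $Z_j$ for $t_1/2\le|t|\le T/2$. These two pieces of the $Y'$-orbit of $w$ are therefore pieces of $Y$-orbits. They stay within $\rho$ of the $Y$-orbit of $z$, since the itineraries agree. Moreover $z_+\in G^+_{T/4}(Y,p,\delta_0)$ and $z_-\in G^-_{T/4}(Y,q,\delta_0)$. Lemma~\ref{le:cone} gives
\begin{equation}\label{eq:twocones}
\dist(v_+,E^Y_{z_+})\le a|v_+|+e^{-cT/4},\qquad\dist(v_-,F^Y_{z_-})\le a|v_-|+e^{-cT/4}.
\end{equation}

We now compare $v_+$ with $v_-$ in normal coordinates at $b_j$. The symbol $o(\cdot)$ refers to $T\to\infty$ and is uniform in all the choices made after $Y^0$. By (D1) there is $\tau=O(r)$ with $\exp_{z_-}v_-=Y_\tau w_-=Y'_{\tau-t_1}w$. For $|t|\le t_1$ put
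$$
u(t)=Y'_{t+\tau}w-Y_tz,\qquad\phi(t)=\varphi(Y'_{t+\tau}w/r),\qquad I=\int_{-t_1}^{t_1}\phi(t)\,dt .
$$
Since $w\in\overline B(b_j,r/2)$ and $|Y'|\le L$, we have $I\ge r/L$. The function $u$ satisfies $u'=s\phi(t)e_j+O(|u|)$, so by Gronwall's inequality
$$
u(t_1)=u(-t_1)+sIe_j+O(t_1)\big(|u(-t_1)|+|s|I\big).
$$
Let $\Pi$ be the orthogonal projection onto $N^{Y^0}_{b_j}$. By the choice of $\tau$, both $u(-t_1)$ and $\Pi u(-t_1)$ equal $v_-+o(|v_-|)$. By (D1) we have $v_+=v_Y(z_+,Y'_{t_1+\tau}w)$, and then (D2) gives $v_+=\Pi u(t_1)+o(|u(t_1)|)$. As $\Pi e_j=e_j$, we obtain
\begin{equation}\label{eq:kick}
v_+-v_--sIe_j=o(\Sigma),\qquad\text{where }\Sigma=|v_+|+|v_-|+|s|I .
\end{equation}
By \eqref{eq:twocones} and the continuity of the bundles, there are $e\in E^{Y^0}_{b_j}$ and $f\in F^{Y^0}_{b_j}$ with
$$
R:=|v_+-e|+|v_--f|\le(a+o(1))\Sigma+2e^{-cT/4}.
$$
Now \eqref{eq:alpha} and \eqref{eq:kick} give $\alpha(\Sigma-R)\le|e-sIe_j-f|\le R+o(\Sigma)$. Thus
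$$\alpha\Sigma\le(\alpha/4+o(1))\Sigma+4e^{-cT/4}.$$
For large $T$ it follows that $|s|r/L\le\Sigma\le8\alpha^{-1}e^{-cT/4}$. This proves the Claim, and with it Theorem~\ref{thm:dominated}.\qed

\subsection{Thin horseshoes}

The first lemma is standard and does not require $X$ to be nonsingular.

\begin{lemma}\label{le:periodic}
Let $p$ be a hyperbolic periodic orbit with $H(p)\ne p$. There are hyperbolic periodic orbits $\gamma_n$ of index $\ind(p)$ and periods $\pi_n\to\infty$ such that:
\begin{enumerate}
\item $\gamma_n\to H(p)$ in the Hausdorff metric;
\item the time average of $d(\cdot,p)$ along $\gamma_n$ tends to $0$;
\item $\|\psi_{\pi_n}|N^s_x\|\le1/n$ and $\|\psi_{-\pi_n}|N^u_x\|\le1/n$ for all $x\in\gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many transverse homoclinic orbits of $p$ whose union is $1/n$-dense in $H(p)$. Together with $p$ they lie in a hyperbolic basic set $K_n\subset H(p)$. By shadowing, $K_n$ contains periodic orbits that closely follow a fixed long piece of each of them, and then wind near $p$ as many times as we wish. For a large number of turns these orbits satisfy (2). They also satisfy (3), since the hyperbolicity constants of $K_n$ do not depend on the number of turns.
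\end{proof}

The point of the next lemma is that the entropy bound $h$ does not depend on the thinness $\delta'$.

\begin{lemma}\label{le:horseshoe}
Let $X$ and $p$ be as in Theorem~\ref{thm:nondominated}, let $\cU$ be an open neighborhood of $X$, and let $\delta>0$. There are $X'\in\cU$, a periodic orbit $\gamma$ of $X'$ and $h>0$ with the following property. For every $\delta'>0$ there is a nonempty open set $\cV\subset\cU$ such that each $Y\in\cV$ satisfies $\|Y-X'\|_{C^0}<\delta'$ and has a compact invariant set $\Lambda$ with
$$
\htop(Y_1|\Lambda)>h,\qquad\Lambda\subset G_T^+(Y,\gamma,\delta')\cap G_T^+(Y,p,\delta)\ \text{ for all large }T .
$$
\end{lemma}

\begin{proof}
Let $\cU'$ be an open ball centered at $X$ whose double is contained in $\cU$. Let $\alpha\in(0,1/8)$ be small compared with its radius, as specified below. The hypothesis on $p$ implies $H(p)\neq p$, so Lemma~\ref{le:periodic} applies. For each $\ell$, the splitting $N^s\oplus N^u$ over $\gamma_n$ is not $\ell$-dominated when $n$ is large. Otherwise, passing to the limit, $H(p)$ would have a dominated splitting of index $\ind(p)$.

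Lemma~\ref{le:angle} and (P2) now give $X'\in\cU'$, a periodic orbit $\gamma$ of period $\pi>2$, and $x\in\gamma$ with the following properties. The time average of $d(\cdot,p)$ along $\gamma$ is less than $\delta/2$. The map $B=\psi^{X'}_\pi|N_x$ has an invariant splitting $S\oplus U$ with
$$
\|B|S\|<\tfrac12,\qquad\|B^{-1}|U\|<\tfrac12,\qquad|s-u|<\alpha\ \text{ for some unit vectors }s\in S,\ u\in U.
$$
These conditions are open, so we may assume that $X'$ is $C^\infty$.

Let $W$ be a smooth vector field on $N_x$ that equals $s-u$ within distance $1/8$ of $u$, vanishes beyond distance $1/4$ from $u$, and satisfies $\|DW\|=O(\alpha)$. Its time-one map $g$ is the translation by $s-u$ near $u$. It is the identity on the ball of radius $3/4$ about $0$. Under $B\circ g$, a neighborhood of $u$ in $U$ therefore lies in the unstable manifold of $0$, and a neighborhood of $u$ in $u+S$ lies in the stable manifold of $0$. So $u$ is a transverse homoclinic point. Hence $B\circ g$ has a compact hyperbolic set $\Gamma$ of entropy $h_1>0$. Put $h=h_1/(2\pi)$.

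Consider the smooth flow box $\Phi(w,t)=X'_t(\exp_xw)$, for $w\in N_x$ small and $t\in[0,1]$. Let $\chi\ge0$ be a fixed smooth function, supported in $(0,1)$, with integral $1$. For small $\zeta>0$ define
$$
Y^\zeta=X'+\Phi_*\big(\chi(t)\,\zeta\,W(w/\zeta)\big).
$$
Near $w=0$ the norms of $D\Phi$ and its inverse are bounded in terms of $L$. In the derivative of $Y^\zeta-X'$, second derivatives of $\Phi$ occur only multiplied by $\zeta W$. Hence
$$
\|Y^\zeta-X'\|_{C^0}=O(\zeta),\qquad\|Y^\zeta-X'\|_{C^1}\le C_1\alpha+O(\zeta),
$$
where $C_1$ depends only on $M$ and $L$. We take $\alpha$ so that $2C_1\alpha$ is less than the radius of $\cU'$. Then $Y^\zeta\in\cU$ for small $\zeta$.

Let $P$ be the Poincar\'e map of $\gamma$ for $X'$, read in $N_x$ through $\exp_x$. After rescaling by $\zeta$, the Poincar\'e map of $Y^\zeta$ is $w\mapsto\zeta^{-1}P(\zeta g(w))$. As $\zeta\to0$ it converges to $B\circ g$ in the $C^1$ topology on compact sets. Thus, for small $\zeta$ and all $Y$ in a small neighborhood $\cV$ of $Y^\zeta$, the rescaled Poincar\'e map of $Y$ has a continuation of $\Gamma$. Let $\Lambda$ be the union of the corresponding $Y$-orbits.

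As $\zeta$ and $\cV$ shrink, the return times on $\Lambda$ tend to $\pi$, and each lap of an orbit of $\Lambda$ converges uniformly to the lap of $\gamma$ starting at $x$. The first fact gives $\htop(Y_1|\Lambda)>h$, by Abramov's formula. The second gives the two inclusions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nondominated}}

Let $E\oplus F$ be the dominated splitting of index $\ind(q)$. The hypotheses imply $\ind(p)\neq\ind(q)$. Reversing time if necessary, we assume $\ind(p)<\ind(q)$. Choose $\alpha\in(0,1)$ such that $|e+f|\ge\alpha(|e|+|f|)$ for $e\in E^Y_z$, $f\in F^Y_z$, all $z$ and all $Y$ near $X$.

Apply Lemma~\ref{le:cone} with $a=\alpha/8$ to $p$, and its reversed version to $q$, both for the splitting $E\oplus F$. Let $\cU,\rho,\delta$ and $c\le L$ serve for both. We may take $\cU$ open and as small as we please, and we assume that the continuation $q_Y$ lies within $\delta/2$ of $q$.

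Let $T$ be large and suppose that
\begin{equation}\label{eq:both}
z_0\in G^-_T(Y,q,\delta)\cap G_T^+(Y,p,\delta),\qquad d(Y_tz_0,Y_tz)\le\rho\ \text{ for }|t|\le T .
\end{equation}
Then $v=v_Y(z_0,z)$ is within $a|v|+e^{-cT}$ of both $E^Y_{z_0}$ and $F^Y_{z_0}$. So $|v|\le3\alpha^{-1}(a|v|+e^{-cT})$, and therefore
\begin{equation}\label{eq:close}
d(z_0,Y_\tau z)\le5\alpha^{-1}e^{-cT}\quad\text{for some }\tau=\tau(z)\in[-1,1].
\end{equation}

Let $X',\gamma,h$ be given by Lemma~\ref{le:horseshoe} for $\cU$ and $\delta/2$. Put $\beta=c/(2L)$ and $\eta=\beta h/4$. Let $\delta'$ be given by Lemma~\ref{le:count} for $X',\gamma,\rho,\eta$, and let $\cV$ be given by Lemma~\ref{le:horseshoe} for $\delta'/2$. Suppose, for a contradiction, that some $Y\in\cV$ has the mean gluing property, and let $\Lambda$ be its invariant set.

Let $\delta''$ be given by the reversed Lemma~\ref{le:count} for $Y,q_Y,\rho,\eta$. Let $\nu$ and $\vep_0$ be given by Lemma~\ref{le:katok} for $Y_1|\Lambda$ and $h$. Choose $\vep>0$ with
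$$
\vep<\tfrac12\min\{\delta,\delta',\delta''\}\qquad\text{and}\qquad e^L(2/\beta+L)\vep<\vep_0 .
$$
Fix $x\in q_Y$. The set $\Lambda_T=\{y\in\Lambda:D_T(x,y)<\vep\}$ is open in $\Lambda$, and $\nu(\Lambda_T)\to1$ by the mean gluing property. For $y\in\Lambda_T$ take $z(y)$ as in \eqref{eq:use}. For large $T$,
$$
z(y)\in G_T^-(Y,q,\delta)\cap G_T^+(Y,p,\delta)\cap G_T^-(Y,q_Y,\delta'')\cap G_T^+(Y,\gamma,\delta').
$$
Divide $\Lambda_T$ into at most $e^{2\eta T}$ classes according to the backward and forward itineraries of $z(y)$. In each class, fix one of the points $z(y)$ and call it $z_0$. Every point $z=z(y)$ of that class satisfies \eqref{eq:both}, and hence \eqref{eq:close}. Subdivide each class into at most $2/\vep+1$ parts on which $\tau$ varies by at most $\vep$.

For $t\in[0,\beta T]$, inequality \eqref{eq:close} gives
$$
d(Y_tz,Y_{t-\tau(z)}z_0)\le5\alpha^{-1}e^{L(\beta T+1)-cT}=o(1).
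$$
So $d(Y_tz(y),Y_tz(y'))\le L\vep+o(1)$ on $[0,\beta T]$ whenever $y,y'$ lie in the same part. With $n=\lfloor\beta T\rfloor$, it follows from \eqref{eq:use} that, for large $T$,
$$
\frac1n\sum_{i=0}^{n-1}d(Y_iy,Y_iy')\le\frac{e^L}n\int_0^nd(Y_ty,Y_ty')\,dt\le e^L\Big(\frac{2\vep}\beta+L\vep\Big)+o(1)\le\vep_0 .
$$
The parts cover a set of measure at least $1/2$. Their number is $O(e^{\beta hT/2})$, which is less than $e^{hn}$ for large $T$. This contradicts Lemma~\ref{le:katok}.\qed

\section{From mean gluing to uniform hyperbolicity}\label{sec:hyp}

\subsection{Proof of Theorem~\ref{thm:generic}}

For $0\le j\le m-1$, let $\cO_j$ be the open set of vector fields having a hyperbolic periodic orbit of index $j$. Let $\cO_*$ be the interior of the set of vector fields without the mean gluing property. From the residual set in (P1) remove the boundaries of these open sets, and the meagre set of Theorem~\ref{thm:dominated} for $k=1$. The remaining set $\cR$ is residual. Let $X\in\cR$ have the mean gluing property.

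\medskip
\noindent\emph{Step 1: $X$ has periodic orbits, has no sinks or sources, and $H(p)=M$ for every periodic orbit $p$.}

Let $p,p'$ be critical elements and put $K=\overline{W^u(p)}$. By mean gluing, there are orbits that pass arbitrarily near $p$ and later arbitrarily near $p'$. Since $K$ is invariant and Lyapunov stable, $p'\subset K$. By (P1), $\Omega(X)\subset K$. Every backward orbit accumulates on $\Omega(X)$, so Lyapunov stability gives $K=M$. In the same way $\overline{W^s(p)}=M$. Hence there are no sinks or sources, and $H(p)=M$ if $p$ is periodic.

If there were no periodic orbit, $\Omega(X)$ would consist of finitely many hyperbolic singularities. Then $M$ would be the union of their stable manifolds. This is impossible, since each of them has positive codimension.

\medskip
Fix periodic orbits $\gamma_n\to M$ with periods tending to infinity, as in Lemma~\ref{le:periodic}.

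\medskip
\noindent\emph{Step 2: $X$ is nonsingular.}

Since $X\in\cR$ and $X\notin\cO_0\cup\cO_{m-1}$, a neighborhood of $X$ is disjoint from $\cO_0\cup\cO_{m-1}$. If all eigenvalues of a return map have the same modulus, multiplication by a scalar close to $1$ makes them all smaller or all larger than $1$ in modulus. So (P2) and (P3) show that, for some $\ell$ and all large $n$, the orbit $\gamma_n$ has an $\ell$-dominated splitting $E\oplus F$. We may assume that its index does not depend on $n$.

Suppose that $\sigma$ is a singularity. The map $A=DX(\sigma)$ is invertible. Let $\lambda_-\le\lambda_+$ be the smallest and largest real parts of its eigenvalues. Choose linearly independent vectors $u_-,u_+$ in the corresponding real generalized eigenspaces, and put $u=u_-+u_+$. In a chart, $X(\sigma+tA^{-1}u)=tu+o(t)$. As $\gamma_n\to M$, along a subsequence there are $x_n\in\gamma_n$ with $x_n\to\sigma$ and $X(x_n)/|X(x_n)|\to u/|u|$. We may also assume that $E_{x_n}$ and $F_{x_n}$ converge to subspaces $E_0$ and $F_0$ of $u^\perp\cong T_\sigma M/\mathbb Ru$.

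For each $t$, the maps $\psi_t|N_{x_n}$ converge to the map $\Psi_t:T_\sigma M/\mathbb Ru\to T_\sigma M/\mathbb Re^{tA}u$ induced by $e^{tA}$. By \eqref{eq:dom}, all unit vectors $e\in E_0$ and $f\in F_0$ satisfy
$$
|\Psi_te|\le Ce^{-\lambda t}|\Psi_tf|,\qquad|\Psi_{-t}f|\le Ce^{-\lambda t}|\Psi_{-t}e|\qquad(t\ge0).
$$
In particular $u^\perp=E_0\oplus F_0$.

Let $v\neq0$ be the class of $u_-$. As $t\to+\infty$, we have $|\Psi_tv|\le|e^{tA}u_-|\le e^{\lambda_-t+o(t)}$. On the other hand, unit vectors $e\in E_0$ satisfy $|\Psi_te|\ge\|e^{-tA}\|^{-1}\ge e^{\lambda_-t-o(t)}$. By domination, any vector outside $E_0$ grows at an exponential rate of at least $\lambda_-+\lambda$. So $v\in E_0$. But $v$ is also the class of $-u_+$, and the same argument in negative time gives $v\in F_0$. This is a contradiction.

\medskip
\noindent\emph{Step 3: the index of some periodic orbit $q$ is the index of a dominated splitting over $M$.}

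Let $N=E_1\oplus\dots\oplus E_l$ be the finest dominated splitting. For each $\ell$ and all large $n$, no $E_i$ has an $\ell$-dominated splitting over $\gamma_n$, since otherwise the limit would refine the finest splitting. The angles between the bundles are bounded below. So we may apply (P3) to each $E_i$ separately and then multiply by scalars close to $1$. For any $\vep>0$ this gives an $\vep$-perturbation of the cocycle of some $\gamma_n$ that preserves every $E_i$, and whose return map has on each $E_i$ a single eigenvalue modulus, different from $1$.

For small $\vep$ the splitting is still dominated, so these moduli increase with $i$. The stable space is then $E_1\oplus\dots\oplus E_i$ for some $0\le i\le l$. By (P2), $X\in\overline{\cO_j}$ for some $j$ of the form $\dim(E_1\oplus\dots\oplus E_i)$. Since $X\in\cR$, we get $X\in\cO_j$. Step 1 excludes $i=0$ and $i=l$, so $j$ is the index of a dominated splitting.

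\medskip
\noindent\emph{Step 4: conclusion.}

We have $X\notin\cO_*$, and hence $X\notin\overline{\cO_*}$. By Theorem~\ref{thm:nondominated} and Steps 1--3, the index of every periodic orbit is the index of a dominated splitting over $M$. As $X$ lies outside the meagre set of Theorem~\ref{thm:dominated}, all periodic orbits of $X$ have the same index $j$. Thus a neighborhood of $X$ is disjoint from every $\cO_i$ with $i\ne j$. By (P4), all periodic orbits of the vector fields in this neighborhood are hyperbolic. By (P5), $X$ satisfies Axiom A. Since $M=H(p)$, the flow is transitive and Anosov.\qed

\subsection{Proof of Theorem~\ref{thm:robust}}

Transitive Anosov flows form an open set, by structural stability, and they have the gluing orbit property \cite[Section 3]{BV}. So (1) implies (2). By \eqref{eq:implications}, (2) implies (3), and clearly (3) implies (4).

Assume (4) on an open neighborhood $\cU$ of $X$. By Theorem~\ref{thm:generic}, transitive Anosov flows are dense in $\cU$. They have no singularities, and all their periodic orbits have the same index. Any singularity can be made hyperbolic, and hence persistent, by a small perturbation. So no element of $\cU$ has a singularity. Having two hyperbolic periodic orbits of different indices is also an open condition. So, by (P4), no element of $\cU$ has a non-hyperbolic periodic orbit. Thus (P5) applies to $X$.

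Being a limit of transitive vector fields, $X$ is chain transitive. Hence $\Omega(X)=M$ and $X$ is Anosov. Since $M$ is connected, the spectral decomposition has only one piece, and the flow is transitive.\qed

\subsection{Proof of Theorem~\ref{thm:diffeo}}

Use integer times and sums, replace $(N,\psi_t)$ by $(TM,Df^t)$, and define the displacement by $v(z,w)=\exp_z^{-1}w$, with $\tau=0$. The results (P1)--(P5) hold for diffeomorphisms; see \cite{Pu,CMP}, \cite{Fr}, \cite{BGV}, \cite{SSY} and \cite{Ao,Ha} respectively.

Inequality \eqref{eq:markov} holds with $b'=b$. Lemmas \ref{le:count}, \ref{le:cone} and \ref{le:periodic} keep their proofs, with the continuity of $f\mapsto f^t$ replacing Gronwall's inequality. Lemma~\ref{le:return} holds for $1\le|t|\le T/2$, by its proof with $t_0=1$. The proofs of Theorems \ref{thm:robust}, \ref{thm:generic} and \ref{thm:nondominated} are unchanged, except that indices range from $0$ to $m$ and the arguments about singularities are dropped. It remains to adapt the two perturbations.

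In Lemma~\ref{le:horseshoe}, let $f'$ be the diffeomorphism that plays the role of $X'$. Replace $Y^\zeta$ by $f'\circ g_\zeta$, where $g_\zeta(w)=\zeta g(w/\zeta)$ in normal coordinates at $x$. The $C^0$ and $C^1$ estimates and the rescaled return map are the same as before.

In the proof of Theorem~\ref{thm:dominated}, replace $Y^\omega$ by
$$
f^\omega=f^0\circ h^\omega,\qquad h^\omega(x)=\exp_x\Big(r^{k+1}\sum_j\omega_jZ_j(x)\Big).
$$
In the Claim put $v_-=v(z,w)$ and $v_+=v(h^\omega z,h^{\omega'}w)$. The map $h^\omega$ is $O(r)$-close to the identity in the $C^1$ topology, and $h^{\omega'}w-h^\omega w=se_j+o(|s|)$. This gives \eqref{eq:kick} with $I=1$. By Lemma~\ref{le:return}, the backward orbit of $w$ and the forward orbit of $f^{\omega'}w$ under $f^{\omega'}$ are also $f^\omega$-orbits during $T/4$ iterates; we take $T$ divisible by $4$. Apply Lemma~\ref{le:cone}, now with $a=e^{-2L}\alpha/8$, backwards to the pair $(z,w)$ and forwards to the pair $(f^\omega z,f^{\omega'}w)$. The displacement of the second pair is $Df^0v_++o(|v_+|)$. Pulling back by $Df^0$ gives \eqref{eq:twocones}, with $\alpha/8+o(1)$ in place of $a$ and a constant factor in front of $e^{-cT/4}$. The Claim follows up to a constant factor, which does not affect the measure estimate.\qed

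\subsection{Proof of Corollary~\ref{cor:list}}

A transitive Anosov diffeomorphism of a connected manifold is mixing. It therefore has specification, and so has all the listed properties \cite{KKO,KLO,Sun}. By Theorem~\ref{thm:diffeo}, it suffices to check that each of them implies mean gluing. The first three imply the approximate product property \cite{KLO,Sun}, so \eqref{eq:implications} applies. Asymptotic average shadowing implies average shadowing \cite{KKO}.

Average shadowing means that for each $\vep>0$ there is $\delta>0$ with the following property. If the average of $d(fx_i,x_{i+1})$ over every sufficiently long interval is less than $\delta$, then some $z$ satisfies $\limsup_n\frac1n\sum_{i<n}d(f^iz,x_i)<\vep$. For large $T$ this applies to the periodic repetition of
$$f^{-T+1}x,\dots,f^{-1}x,\ x,\ y,\ fy,\dots,f^{T-1}y.$$
On at least one period the total error is less than $2\vep T$. Hence $D_T(x,y)\le2\vep+1/T$.\qed

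\appendix
\section{Small angles and entropy in the mean}

\begin{lemma}\label{le:angle}
Given $K>1$ and $\vep,\alpha\in(0,1)$, there are $\ell\in\mathbb N$ and $\mu>0$ with the following property. Let $(A_i)$ be a cocycle of period $n>\ell$ bounded by $K$. Suppose that it has an invariant splitting $S\oplus U$ which is not $\ell$-dominated, and that $\|A^n|S_i\|\le\mu$ and $\|A^{-n}|U_i\|\le\mu$ for all $i$. Then some return map $B$ of some $\vep$-perturbation has an invariant splitting $S'\oplus U'$ such that $\|B|S'\|<\frac12$, $\|B^{-1}|U'\|<\frac12$, and $|s'-u'|<\alpha$ for some unit vectors $s'\in S'$, $u'\in U'$.
\end{lemma}

\begin{proof}
We take $\mu<1/2$. If some $S_i$ and $U_i$ contain unit vectors at distance less than $\alpha$, no perturbation is needed. Otherwise the projections associated with $S_i\oplus U_i$ are bounded in terms of $\alpha$. Let $\theta>0$ be small in terms of $K,\vep,\alpha$, and choose $\ell$ with $\theta(1+\theta)^\ell\ge20/\alpha$.

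After shifting indices, there are unit vectors $s\in S_0$ and $u\in U_0$ with $|A^\ell s|>\frac12|A^\ell u|$. Let $R(w)=w+\theta\langle w^U,u\rangle s$, where $w^U$ is the component of $w$ in $U_0$. Let $D_i$ be multiplication by $1+\theta$ on $S_i$ and the identity on $U_i$. Replace $A_0$ by $D_1A_0R$, and $A_i$ by $D_{i+1}A_i$ for $1\le i<\ell$. By the choice of $\theta$ this is an $\vep$-perturbation. The product $P$ of the $\ell$ new maps sends $S_0$ to $S_\ell$, and
$$
Pu=A^\ell u+\theta(1+\theta)^\ell A^\ell s .
$$
The second term is at least $10/\alpha$ times as long as the first. So $Pu/|Pu|$ is within $\alpha/5$ of a unit vector of $S_\ell$. The norms of $P^{\pm1}$ are bounded independently of $\mu$.

With respect to $S_0\oplus U_0$, the new return map at $0$ is
$$
B_0=A^n(A^\ell)^{-1}P=\begin{pmatrix}a&b\\0&c\end{pmatrix},\qquad\|a\|+\|b\|+\|c^{-1}\|=O(\mu).
$$
The map $\Theta=\sum_{i\ge0}a^ibc^{-i-1}:U_0\to S_0$ solves $a\Theta+b=\Theta c$ and has norm $O(\mu)$. Its graph is $B_0$-invariant, and $B_0^{-1}$ has norm $O(\mu)$ on it. For small $\mu$ the lemma holds with $B=PB_0P^{-1}$, $S'=S_\ell$ and $U'=P(\operatorname{graph}\Theta)$.
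\end{proof}

\begin{lemma}\label{le:katok}
Let $f$ be a homeomorphism of a compact metric space with $\htop(f)>h>0$. There are a probability measure $\nu$ and $\vep_0>0$ such that, for large $n$, no set of measure at least $1/2$ can be covered by $e^{hn}$ or fewer sets of diameter at most $\vep_0$ in the metric $\bar d_n(y,y')=\frac1n\sum_{i<n}d(f^iy,f^iy')$.
\end{lemma}

\begin{proof}
By the variational principle there are an ergodic measure $\nu$, a finite partition $\cP$ with $\nu(\partial\cP)=0$, and $\zeta>0$ such that $h_\nu(f,\cP)>h+3\zeta$. Choose $\theta>0$ so that, for large $n$, at most $e^{\zeta n}$ words of $\cP^n$ differ from a given word in at most $2\theta n$ places. Choose $b>0$ so that the set $V$ of points whose open $b$-ball meets two elements of $\cP$ has measure less than $\theta$. Put $\vep_0=b\theta$.

Let $\Gamma_n$ be the set of points whose $n$-cylinder has measure at most $e^{-(h+2\zeta)n}$ and which visit $V$ at most $\theta n$ times in the first $n$ iterates. By the Shannon--McMillan--Breiman and Birkhoff theorems, $\nu(\Gamma_n)>3/4$ for large $n$. If $y\in\Gamma_n$ and $\bar d_n(y,y')\le\vep_0$, then the $\cP$-names of $y$ and $y'$ differ in at most $2\theta n$ places. So a set of $\bar d_n$-diameter at most $\vep_0$ meets $\Gamma_n$ in outer measure at most $e^{-(h+\zeta)n}$. A union of at most $e^{hn}$ such sets has outer measure at most $1/4+e^{-\zeta n}<1/2$.
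\end{proof}

\end{document}
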